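\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{{\mathcal A}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\cn}{{\mathcal N}}
\newcommand{\cm}{{\mathcal M}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\dd}{|\D|}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\re}{\operatorname{Re}}
\allowdisplaybreaks

\begin{document}

\title{The Local Index Formula without an Analytic Continuation Hypothesis}
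\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{{\bf Abstract}}
The local index formula of Connes and Moscovici, and its semifinite extension by Carey, Phillips, Rennie and Sukochev, assume that certain zeta functions can be analytically continued. We show that this assumption can always be arranged. To any smooth finitely summable spectral triple over a countably generated algebra we add a $K$-homologically trivial one, after which each zeta function in the formula is meromorphic in the plane with at most one pole, which is simple. If the algebra has a faithful trace we obtain simple dimension spectrum in the full sense of Connes and Moscovici. The residues can be expressed in terms of the original operator alone. This gives a local index formula, free of higher residues, for all smooth finitely summable spectral triples.\footnote{AMS Subject classification: 19K56, 46L87, 58B34. Keywords: local index formula, Chern character, dimension spectrum, zeta function, von Neumann algebra.}

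\section{Introduction}

The local index formula of Connes and Moscovici \cite{CM} represents the Chern character of a spectral triple $(\A,\HH,\D)$ by a finite sum of residues of zeta functions. Higson found another proof \cite{H}. Carey, Phillips, Rennie and Sukochev extended the formula to semifinite von Neumann algebras \cite{CPRS2,CPRS3}, and proved in \cite{CPRS4} that their residue cocycle represents the Chern character. The nonunital case is in \cite{CGRS}.

Besides finite summability, these theorems make two assumptions. One is smoothness, which is checked by computing commutators. The other is that the zeta functions continue analytically. It is called discrete dimension spectrum in \cite{CM}, and is weakened to isolated spectral dimension in \cite{CPRS2}. It is hard to verify and fails in very simple cases. Let $\D e_n=(2n+1)e_n$ on $\ell^2(\Z)$, and let $\A$ be generated by the shift $u$ and by $f=\sum_j2^{-j}\dd^{it_j}$, where $(t_j)$ is dense in $\R$. This triple is smooth and one dimensional, but $\mathrm{Tr}(fu^*[\D,u]\dd^{-z})$ has the line $\re z=1$ as a natural boundary.

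Without the continuation hypothesis only partial results have been available. The Hochschild class of the Chern character is given by a singular trace \cite{Co3,CPRS1,CRSZ,SZ}. The resolvent cocycle of \cite{CPRS4} exists, but its values are functions, which are known to continue only after pairing with a cycle. These results do not say whether the hypothesis restricts the classes to which the local index formula applies.

We prove two main theorems which show that it does not. Call a smooth finitely summable triple a \emph{regulator} if its phase can be deformed, within a Schatten class, to one commuting with $\A$. Adding a regulator changes neither the $K$-homology class nor the Chern character. Let $(\A,\HH,\D)$ be smooth and finitely summable, with $\A$ countably generated and $\dd\geq1$; the last condition is harmless. Theorem \ref{graded} provides a regulator $\RR$ such that \emph{$\D\oplus\RR$ has isolated spectral dimension}. In fact each zeta function in the formula becomes holomorphic in the whole plane, apart from a simple pole at the critical point. If $\D$ is of type I then so is $\RR$. Theorem \ref{full} says that, when the closure of $\A$ has a faithful tracial state, there is a semifinite regulator for which \emph{$\D\oplus\RR$ has simple dimension spectrum, contained in $\Z$}.

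These theorems have the following consequences and complements.

$\bullet$ The residues for $\D\oplus\RR$ can be computed from $\D$, without reference to $\RR$. They are finite parts of truncated traces of commutators, and depend only on the behaviour of $\D$ at infinity. The resulting formula (Theorem \ref{local}) needs no continuation hypothesis.

$\bullet$ The higher residues $\tau_j$, $j\geq1$, of \cite{CM,CPRS2} never have to be used.

$\bullet$ The trace cannot be omitted from Theorem \ref{full} (Proposition \ref{needtrace}). Thus simple dimension spectrum is a real restriction on the algebra, while isolated spectral dimension is not.

$\bullet$ The finite part involves a choice, as a Dixmier trace does, and is not continuous. No local cocycle can be continuous in general (Proposition \ref{nocont}).

One could of course extend the residue, by linear algebra, to functions having no continuation, and apply the extension to the resolvent cocycle. That formal step retains all the higher residues and continues no zeta function. Our theorems produce spectral triples to which the existing theory applies as it stands. The price is an increase of the spectral dimension, and smoothness is still assumed.

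Several earlier ideas enter the proof. The regulator is an infinite sum of perturbed copies of the massive double used in \cite{Co1,CPRS1,CPRS4}, with masses tending to infinity. Cancelling divergences by heavy auxiliary fields is the idea of Pauli and Villars \cite{PV}. Homogeneity is used to continue zeta functions in \cite{G,H}. Cocycles obtained from finite parts, or from the failure of a regularised trace to be a trace, appear in \cite{CM93,MN,Pe}. The main new step is Proposition \ref{compare}. It says that whatever is small on all massive doubles has a small variation on the given triple at high energy.

Sections 2 and 3 fix notation and recall the local index theorem. The results are stated in Section 4 and proved in Section 5. Section 6 contains corollaries and the two counterexamples.

\section{Definitions and Background}

\subsection{Semifinite spectral triples}
Let $\cn$ be a von Neumann algebra on $\HH$ with a faithful normal semifinite trace $\tau$. A {\bf spectral triple} $(\A,\HH,\D)$ relative to $(\cn,\tau)$ consists of a unital $*$-algebra $\A\subset\cn$ and a self-adjoint $\D$ affiliated to $\cn$, with $\tau$-compact resolvent, such that each $da:=[\D,a]$ is bounded. It is {\bf even} (parity $P=0$) if there is a self-adjoint unitary $\gamma\in\cn$ commuting with $\A$ and anticommuting with $\D$. Otherwise it is {\bf odd} ($P=1$), and then gradings are to be omitted from all formulae and conditions.

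Write $\delta=[\dd,\cdot\,]$, and $T^{(k)}$ for the $k$-fold commutator of $\D^2$ with $T$. The triple is smooth, or $QC^\infty$, if $\A$ and $d\A$ lie in $OP^0:=\bigcap_k\mathrm{dom}\,\delta^k$. Its {\bf spectral dimension} $q$ is the infimum of those $\sigma>0$ with $\tau((1+\D^2)^{-\sigma/2})<\infty$.

{\bf Until subsection \ref{noninv} we assume that $(\A,\HH,\D)$ is $QC^\infty$, that $q<\infty$, and that $\dd\geq1$.} We put $F=\D\dd^{-1}$ and fix
$$q<p<[q]+1,\qquad Q=[q]+2 .$$
In particular $p$ is not an integer.

\subsection{The pseudodifferential calculus}
The spaces $OP^r=OP^0\dd^r$ preserve $\HH_\infty=\bigcap_n\mathrm{dom}\dd^n$. They satisfy $OP^rOP^{r'}\subset OP^{r+r'}$, and are trace class for $r\leq-p$; see \cite[Section 6]{CPRS2}. Elements of $\bigcap_rOP^r$ are called smoothing. For $a\in\A$,
\begin{equation}\label{Fa}
[F,a]=(da-F\delta(a))\dd^{-1}\in OP^{-1}.
\end{equation}
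Fix $\chi\in C_c^\infty(-\frac12,\frac12)$ with $\chi\geq0$ and $\int\chi=1$, and put
$$\chi_\lambda=\chi(\dd-\lambda),\qquad \theta_\mu=\int_0^\mu\chi_\lambda\,d\lambda .$$
Thus $\chi_\lambda=0$ for $\lambda\leq\frac12$, and $\theta_\mu$ is a smooth cut-off at $\dd=\mu$. Summability gives
\begin{equation}\label{count}
\int_\Lambda^{2\Lambda}\tau(\chi_\lambda)\,d\lambda\leq C\Lambda^p,\qquad \Lambda\geq\tfrac12 .
\end{equation}

\begin{lemma}\label{window}
Suppose that each of $T_1,\dots,T_l$ is either a fixed element of $OP^0$, in which case we put $c_i=1$, or a function $f_i(\dd)$ with $|f_i(\ell)|\leq c_i(1+|\ell-\lambda|)^r$ for $\ell\geq1$. Then
$\|T_1\cdots T_l\chi_\lambda\|_1\leq C c_1\cdots c_l\,\tau(\chi_\lambda)$,
with $C$ independent of $\lambda$ and of the $f_i$.
\end{lemma}

\begin{proof}
We may take $r$ to be a positive integer. With $W=i+\dd-\lambda$ and $B\in OP^0$, the operator $W^nBW^{-n}=\sum_j\binom nj\delta^j(B)W^{-j}$ is bounded uniformly in $\lambda$. Now write the product as
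$(T_1W^{-r})(W^rT_2W^{-2r})\cdots(W^{(l-1)r}T_lW^{-lr})\,W^{lr}\chi_\lambda$.
\end{proof}

\subsection{Words}
We have to evaluate the same expression in several spectral triples. Let $\U$ be the unital $*$-algebra generated by $\A$ and self-adjoint symbols $F,L,\gamma$, subject to
$$F^2=\gamma^2=1,\quad FL=LF,\quad \gamma L=L\gamma,\quad \gamma F=-F\gamma,\quad \gamma a=a\gamma\quad(a\in\A).$$
Its elements are called {\bf words}. Substituting $\dd$ for $L$ turns a word $b$ into an operator, which we also denote by $b$. For $\re z$ large set
$$\zeta_b(z)=\zeta^\D_b(z)=\tau(b\,\dd^{-z}).$$
Let $\U_\nu$ be the span of the monomials containing $\nu$ letters $L$. A word is {\bf skew} if it changes sign under the automorphism $F\mapsto-F$, $\gamma\mapsto-\gamma$, and {\bf invariant} if it is fixed. Writing $\D=FL$, we may regard $\delta^k(a)$ and $\delta^k(da)$ as words. For a multi-index $k=(k_1,\dots,k_m)$, so is
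\begin{equation}\label{CMword}
b_{m,k}=\gamma a_0\,da_1^{(k_1)}\cdots da_m^{(k_m)}\in\U_{m+2|k|}.
\end{equation}
It is skew when $m\equiv P\pmod 2$.

Put $X=L-1$, and let $I$ be the ideal generated by $X$ and the $[F,a]$. Since $da=F[X,a]+[F,a]L$ and $[\D^2,\cdot\,]=[2X+X^2,\cdot\,]$, we have $b_{m,k}\in I^{m+|k|}$.

\section{Chern Characters and the Residue Cocycle}

The Chern character of $(\A,\HH,\D)$ is the periodic cyclic cohomology class of the cocycles $\tau(\gamma F[F,a_0]\cdots[F,a_n])$, for large $n\equiv P$, normalised as in \cite[Section 3]{CPRS4}. Our cochains are multilinear functionals, with no continuity requirement. The Chern character is additive and vanishes if $F$ commutes with $\A$. It is constant along paths $F_u$ of self-adjoint unitaries, anticommuting with $\gamma$, for which $F_u-F_0$ is $C^1$ in some $\LL^\sigma$; see \cite[Part I]{Co1} and \cite[Section 3]{CPRS4}.

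\begin{defn}
A {\bf regulator} is a $QC^\infty$ finitely summable spectral triple $(\A,\HH',\RR)$ of parity $P$, with $|\RR|\geq1$, whose phase is joined by such a path to one commuting with $\A$. We require the representation to extend to the norm closure of $\A$.
\end{defn}

So $\D\oplus\RR$ has the same $K$-homology class, Chern character and index pairing as $\D$.

Following \cite{CPRS2,CPRS3}, a triple has {\bf isolated spectral dimension} if the functions which occur in the local index formula, namely
\begin{equation}\label{isol}
\tau\big(b_{m,k}(1+\D^2)^{-m/2-|k|-z}\big),\qquad m\equiv P\pmod 2,
\end{equation}
continue to a deleted neighbourhood of $z=0$. It has {\bf simple dimension spectrum} \cite{CM} if, for all $b$ in the algebra generated by $\gamma$, $\delta^k(a)$ and $\delta^k(da)$, the $\zeta_b$ are meromorphic on $\C$ with simple poles lying in one discrete set. Put
$$c_{m,k}=\frac{(\sqrt{2i})^P\,(-1)^{|k|}\,\Gamma(|k|+m/2)}{2\,k_1!\cdots k_m!\,(k_1+1)(k_1+k_2+2)\cdots(|k|+m)} .$$
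We need the following case of the local index theorem.

\begin{thm}[{\cite{CM}, \cite{CPRS2,CPRS3}, \cite[Theorem 5.2]{CPRS4}}]\label{LIF}
Let $q\geq1$. Suppose that for $m\equiv P\pmod2$ each $\zeta_{b_{m,k}}$ is holomorphic on $\C$ except for at most a simple pole at $m+2|k|$, and is entire if $m=0$. Then the triple has isolated spectral dimension, and its Chern character is represented by the $(b,B)$ cocycle
$$\phi_0(a_0)=\zeta_{\gamma a_0}(0),\qquad \phi_m(a_0,\dots,a_m)=\sum_kc_{m,k}\,\res_{z=m+2|k|}\zeta_{b_{m,k}}(z)\quad(m\geq1),$$
where $m\equiv P\pmod2$. The terms with $m+|k|>q$ vanish.
\end{thm}

To pass to this form from the one in \cite{CPRS4}, put $b=b_{m,k}$ and $\nu=m+2|k|$. Then (\ref{isol}) equals $\sum_{l<l_0}\binom{-\nu/2-z}{l}\zeta_b(\nu+2z+2l)$ plus a remainder. For large $l_0$ the remainder is holomorphic near $0$, and it vanishes at $0$ if $\nu=0$. So only $l=0$ contributes to the residues, or to the value at $0$ when $m=0$.

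\section{The theorems on the residue cocycle}

\subsection{The flux of a word}
For a monomial $b\in\U_\nu$ we define the {\bf flux}
\begin{equation}\label{flux}
\Phi_b(\mu)=\sum_{b=b'Lb''}\tau\Big(\big[\,\dd^{-\nu}b'\dd\,,\,b''\,\big]\,\theta_\mu\Big),
\end{equation}
where the sum is over the $\nu$ occurrences of $L$. The relations of $\U$ are respected, because $\theta_\mu$ commutes with $F$ and $\gamma$. So $\Phi_b$ extends linearly to $\U_\nu$. For example, the flux of $a_0\,da_1$ is $\tau(a_0\D[a_1,\theta_\mu]\dd^{-1})$.

\begin{defn}
A {\bf finite part} is a linear functional $\Pf$ on the continuous functions on $(0,\infty)$ which is real on real functions, and which equals $\lim_{\mu\to\infty}$ whenever that limit exists and is finite.
\end{defn}

Finite parts exist by linear algebra. We fix one.

\subsection{Statement of the theorems}

\begin{thm}\label{graded}
Let $\A$ be countably generated. There is a regulator $\RR$ relative to $\cn\otimes\mathcal B(\ell^2)$, of spectral dimension at most $2[q]+4$, with the following properties.

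1) For every skew $b\in\U_\nu$ the function $\zeta_b^{\D\oplus\RR}$ continues holomorphically to $\C\setminus\{\nu\}$. It has at most a simple pole at $\nu$, with residue $\Pf\Phi_b$.

2) In the even case $\zeta^{\D\oplus\RR}_{\gamma a}$ is entire, and its value at $0$ is $\Pf\tau(\gamma a\theta_\mu)$.

In particular $(\A,\HH\oplus\HH',\D\oplus\RR)$ has isolated spectral dimension.
\end{thm}

\begin{thm}\label{full}
Let $\A$ be countably generated, and suppose that its norm closure has a faithful tracial state. There is a semifinite regulator $\RR$, of spectral dimension $[q]+3$, for which 1) and 2) hold and for which \emph{every} $\zeta_b^{\D\oplus\RR}$, $b\in\U$, is meromorphic on $\C$ with at most simple poles, all at integers. In particular $\D\oplus\RR$ has simple dimension spectrum.
\end{thm}

In both theorems the zeta functions grow at most polynomially on vertical strips, away from their poles. The next statement involves neither $\RR$ nor any zeta function.

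\begin{thm}[Local index formula]\label{local}
For $m\equiv P\pmod 2$ put
$$\phi_0(a_0)=\Pf\tau(\gamma a_0\theta_\mu),\qquad
\phi_m(a_0,\dots,a_m)=\sum_{m+|k|\leq q+1}c_{m,k}\,\Pf\Phi_{b_{m,k}}\quad(m\geq1).$$
For any $\A$, this is a $(b,B)$ cocycle which computes the index pairing of $\D$ with $K_*(\A)$. It represents the Chern character on every countably generated subalgebra.
\end{thm}

\section{Regulators cancel the singularities of the zeta functions}

\subsection{Preamble}
For $b\in\U_\nu$ we always write $w=z-\nu$. Estimates involving $z$ are uniform on vertical strips, up to a power of $1+|z|$. We use the truncated binomial series and its remainder:
$$b_{z,N}=b\sum_{l<N}\binom{-z}{l}X^l\in\U,\qquad \rho(\xi)=(1+\xi)^{-z}-\sum_{l<N}\binom{-z}{l}\xi^l .$$

The proof has three steps. In subsection \ref{euler} we use homogeneity to find a counterterm $M_{b,N}$ which cancels all singularities of $\zeta_b$ except a simple pole. In subsections \ref{doubles} and \ref{comparison} we show that the counterterm at energy $n$ is dominated by the zeta functions of doubles of mass $n$. In subsection \ref{assemble} we tune these doubles so that they produce the counterterm, for all words at once.

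\subsection{The zeta function as a first variation}\label{euler}
Let $\mathbf E$ denote averaging over the group of automorphisms of $\U$ generated by $\mathrm{Ad}\,F$ and $\mathrm{Ad}\,\gamma$. Write $x\in\U$ as a combination of monomials in $\A,\gamma,F,X$, and define $\partial x$ linearly by
$$\partial x=\sum_{x=x'Xx''}\mathbf E(x''x').$$
We do not need $\partial x$ to be independent of the chosen expression. It commutes with $F$ and $\gamma$, and can be taken in $I^{j-1}$ if $x\in I^j$. If $X$ is varied in the direction of a smoothing operator $K$ commuting with $F$ and $\gamma$, then the derivative of $x$ has trace $\tau(\partial x\,K)$.

For $\lambda\geq\frac12$ put $X_\lambda=\lambda^{-1}\dd-1$ and $K_\lambda=(1+X_\lambda)\chi_\lambda$. Let $x(X_\lambda)$ be the result of substituting $X_\lambda$ for $X$. Define linear functionals on $\U$ by
\begin{gather*}
k_\lambda(x)=\tau\Big(\frac{d}{d\eta}\Big|_{\eta=0}x(X_\lambda+\eta K_\lambda)\Big)=\tau\big(\partial x(X_\lambda)K_\lambda\big),\\
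\kappa_\mu(x)=\int_0^\mu k_\lambda(x)\,d\lambda-\Pf\Big(\mu'\mapsto\int_0^{\mu'}k_\lambda(x)\,d\lambda\Big),
\end{gather*}
with $k_\lambda=0$ for $\lambda<\frac12$. They are real on self-adjoint words. For $\ell\geq1$ we have $\ell^{-1}\leq\lambda^{-1}(1+|\ell-\lambda|)$. So (\ref{Fa}) and Lemma \ref{window} give
\begin{equation}\label{Ij}
\|y(X_\lambda)K_\lambda\|_1\leq C_y\,\lambda^{-j}\,\tau(\chi_\lambda),\qquad y\in I^j,\ j\geq0 .
\end{equation}
In particular $\kappa_\mu(x)$ grows at most polynomially, and for $\re z$ large we may set
$$M_{b,N}(z)=\int_{1/2}^\infty\mu^{-w-1}\kappa_\mu(b_{z,N})\,d\mu .$$

\begin{prop}\label{counterterm}
Let $b\in\U_\nu$ and $N>p+1$. Then $\zeta_b+M_{b,N}$ continues meromorphically to $\re w>p+1-N$. Its only possible singularity is a simple pole at $w=0$, with residue $\Pf\Phi_b$. If $b=\gamma a$ there is no pole, and the value at $0$ is $\Pf\tau(\gamma a\theta_\mu)$.
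\end{prop}

\begin{proof}
Consider the entire function
$$V_\lambda(z)=\sum_{b=b'Lb''}\tau\big(b'\dd\chi_\lambda b''\dd^{-z}\big)-z\,\tau\big(b\,\dd^{-z}\chi_\lambda\big).$$
Since $\theta_\mu\to1$ strongly, we have Euler's identity
\begin{equation}\label{eulerid}
\int_0^\infty V_\lambda(z)\,d\lambda=-w\,\zeta_b(z)
\end{equation}
for $\re z$ large. Comparison with (\ref{flux}) shows that $\int_0^\mu V_\lambda(\nu)\,d\lambda=-\Phi_b(\mu)$.

By homogeneity, $\lambda^wV_\lambda(z)$ is the trace of the derivative of $b\,(1+X)^{-z}$ at $X_\lambda$ in the direction $K_\lambda$. Hence $\lambda^wV_\lambda(z)-k_\lambda(b_{z,N})$ is a finite sum of traces of products, each containing $K_\lambda$ and one of $\rho(X_\lambda)$, $\rho'(X_\lambda)$. For $\xi=(\ell-\lambda)/\lambda$ with $\ell\geq1$,
$$|\rho(\xi)|+|\rho'(\xi)|\leq C\lambda^{1-N}(1+|\ell-\lambda|)^r$$
for some $r$. For $|\xi|\leq\frac12$ this is Taylor's theorem. Otherwise $\lambda$, $|\xi|$ and $(1+\xi)^{\pm1}$ are all $O(1+|\ell-\lambda|)$. By Lemma \ref{window} and (\ref{count}), the function
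$$e(z)=\int_0^\infty\big(V_\lambda(z)-\lambda^{-w}k_\lambda(b_{z,N})\big)\,d\lambda$$
is therefore holomorphic for $\re w>p+1-N$. Integration by parts gives
$$\int_{1/2}^\infty\lambda^{-w}k_\lambda(b_{z,N})\,d\lambda=-2^w\kappa_{1/2}(b_{z,N})+wM_{b,N}(z).$$
Together with (\ref{eulerid}) this yields
\begin{equation}\label{divide}
\zeta_b(z)+M_{b,N}(z)=\frac{2^w\kappa_{1/2}(b_{z,N})-e(z)}{w}.
\end{equation}
Now $\kappa_{1/2}(x)=-\Pf\int_0^\mu k_\lambda(x)\,d\lambda$, and the convergent integral $e(\nu)$ is its own finite part. So the numerator at $w=0$ is $-\Pf\int_0^\mu V_\lambda(\nu)\,d\lambda=\Pf\Phi_b$.

If $b=\gamma a$, then $k_\lambda(b_{0,N})=0$ and $V_\lambda(z)=-z\,\tau(b\dd^{-z}\chi_\lambda)$. The numerator vanishes at $0$. By the same computation its derivative there is $-\Pf\int_0^\mu V'_\lambda(0)\,d\lambda=\Pf\tau(b\theta_\mu)$.
\end{proof}

\subsection{Massive doubles}\label{doubles}
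We prove Theorems \ref{graded} and \ref{full} together, using the following data.

{\bf Case I} (Theorem \ref{graded}). Put $\cm=\cn$, $E=\dd$ and $\gamma_0=\gamma$. Let $\W$ be the space of skew words.

{\bf Case II} (Theorem \ref{full}). Let $\cm$ be the tracial free product of the von Neumann algebra generated by $\A$ in the GNS representation of the faithful trace, and two copies of $L^\infty[-1,1]$, with coordinate functions $h$ and $y$. The algebraic free product $\A*\C[h]*\C[y]$ embeds in $\cm$ \cite{VDN}. Put $E=0$, $\gamma_0=1$ and $\W=\U$.

We write $\tau$ for the trace of $\cm$, and $\tr:M_2(\cm)\to\cm$ for the sum of the diagonal entries. Let $\A$ and $E$ act diagonally on two copies of the Hilbert space of $\cm$, and put
$$\Gamma=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\gamma'=\begin{pmatrix}\gamma_0&0\\0&-\gamma_0\end{pmatrix}.$$
A {\bf window} is a spectral projection $\Pi$ of $E$ for an interval $[0,\Lambda]$. It has finite trace. In Case II it equals $1$, and every element of $M_2(\cm)$ counts as smoothing.

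\begin{defn}
A {\bf test pair} $(S,Y)$ consists of self-adjoint elements of $\Pi M_2(\cm)\Pi$, for some window $\Pi$, which commute with $\gamma'$ and satisfy $\Gamma S=-S\Gamma$ and $\Gamma Y=Y\Gamma$. We put
$$G=E+Y,\qquad U_s=\exp\big(\tfrac i2\arcsin(sS)\big),\qquad \pi_s(a)=U_saU_s^* .$$
For $x\in\U$, let $x(s)$ be the result of substituting $\pi_s(a),\gamma',\Gamma,sG$ for $a,\gamma,F,X$. Let $x^0(s)$ be the same with $S=Y=0$.
\end{defn}

Since $U_s-1$ and $Y$ are supported in $\Pi$, the difference $x(s)-x^0(s)$ is smoothing, and is analytic in trace norm for small $s$. If $x$ is skew then $\tr x^0(s)=0$. Indeed the $2\times2$ matrix part of a skew monomial is, up to sign, $\Gamma$ or $\mathrm{diag}(1,-1)$. In both cases, therefore,
$$t_s(x)=\tau(\tr x(s)),\qquad x\in\W,$$
is well defined and analytic in $s$ near $0$. It is real if $x=x^*$.

Call $r\in(0,2]$ {\bf admissible} if $r(\|S\|+\|Y\|)\leq\frac12$. For an integer $n\geq2$ and $s=r/n$, the {\bf block} $\mathbf B(n,r)$ is the spectral triple with representation $\pi_s$, grading $\gamma'$ and operator
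$$R=\Gamma(n+rG).$$
Its phase is $\Gamma$, and $|R|=n(1+sG)\geq1$. The opposite block $\mathbf B(n,r)^{op}$ has $R,\gamma'$ replaced by $-R,-\gamma'$. This changes the sign of the zeta functions of skew words and fixes those of invariant words.

\begin{lemma}\label{block}
Fix a test pair. The following hold uniformly in $n$ and in admissible $r$.

1) With $\delta_R=[|R|,\cdot\,]$, we have $\|\delta_R^{k+1}(\pi_s(a))\|+\|\delta_R^k([R,\pi_s(a)])\|\leq C_{a,k}\,r$.

2) For $\sigma>p$, the trace of $|R|^{-\sigma}$ is at most $Cr^{-p}(n-1)^{p-\sigma}$ in Case I, and $2(n-1)^{-\sigma}$ in Case II. Here $C$ does not depend on the test pair.

3) For $b\in\W\cap\U_\nu$ we have $\zeta^R_b(z)=n^{-w}Z_b(s,z)$, where $Z_b$ is entire in $z$ and
$$Z_b(s,z)=t_s(b_{z,N})+O(s^N).$$
\end{lemma}

\begin{proof}
We have $\delta_R=r[G,\cdot\,]$, and the iterated commutators of $G$ with $\A$ are bounded. Also
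$$[R,\pi_s(a)]=r\Gamma[G,\pi_s(a)]+[\Gamma,\pi_s(a)-a](n+rG).$$
Here $\pi_s(a)-a$ is $O(s)$ in each seminorm of the smoothing operators, and $sn=r$. This proves 1). Part 2) follows from $|R|\geq n-1+rE$.

For 3), put $Z_b(s,z)=\tau\big(\tr\, b(s)(1+sG)^{-z}\big)$. Then $Z_b(s,z)-t_s(b_{z,N})$ is the result of applying $\tau\circ\tr$ to
$$\big(b(s)-b^0(s)\big)\rho(sG)+b^0(s)\big(\rho(sG)-\rho(sE)\big)+b^0(s)\rho(sE).$$
The last term is killed by $\tr$ in Case I, as $b$ is skew, and is zero in Case II. On the spectra of $G$ and $E$ we have $|\rho(s\xi)|\leq Cs^N(1+|\xi|)^{N'}$ for some $N'$. In the first term $b(s)-b^0(s)$ is uniformly smoothing. In the second, $\rho(sG)-\rho(sE)$ is supported in $\Pi$. So both are entire in $z$ and $O(s^N)$ in trace norm.
\end{proof}

\subsection{Comparison with the given triple}\label{comparison}
The {\bf order} of $x\in\W$ is the largest $j\in\{1,2,\dots,\infty\}$ such that $t_s(x)-t_0(x)=O(s^j)$ for every test pair. If the order is infinite, then $t_s(x)$ is constant by analyticity.

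\begin{prop}\label{compare}
If $x\in\W$ has order at least $j$, then
$$|k_\lambda(x)|\leq C\lambda^{2-j}\tau(\chi_\lambda),\qquad |\kappa_\mu(x)|\leq C\mu^{p+2-j}\qquad(\lambda,\mu\geq\tfrac12).$$
\end{prop}

\begin{proof}
The second estimate follows from the first and (\ref{count}). This is clear when $p+2-j>0$. Otherwise $p+2-j<0$, the integral of $k_\lambda(x)$ converges, and $\kappa_\mu(x)=-\int_\mu^\infty k_\lambda(x)\,d\lambda$. For $j\leq2$ the first estimate follows from (\ref{Ij}), so let $j\geq3$.

\emph{Step 1: an operator identity for test pairs.}
The Taylor coefficients of $t_s(x)$ are polynomial in $Y$, and those of degree $1,\dots,j-1$ vanish for all test pairs. Differentiate them in the direction of a self-adjoint $K$ which is supported in a window and commutes with $\Gamma$ and $\gamma'$. The derivative of $t_s(x)$ is $s\,\tau(\tr\,\partial x(s)K)$. So the Taylor coefficients $y_i$ of $\partial x(s)$ satisfy
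$$\tau(\tr\,y_iK)=0,\qquad i<j-1 .$$
By linearity $K$ need not be self-adjoint. The $y_i$ commute with $\Gamma$ and $\gamma'$, so we may take $K=\Pi y_i^*\Pi$ for any window $\Pi$. It follows that $y_i=0$ on smooth vectors. Hence, as a formal power series,
\begin{equation}\label{formal}
U_s^*\,\partial x(s)\,U_s\equiv0\pmod{s^{j-1}} .
\end{equation}
The left side is obtained from $\partial x$ by the substitution
\begin{equation}\label{subst}
a\mapsto a,\quad\gamma\mapsto\gamma',\quad F\mapsto\Gamma\big(\sqrt{1-s^2S^2}+isS\big),\quad X\mapsto sU_s^*GU_s .
\end{equation}
Thus (\ref{formal}) is a finite list of polynomial identities in $\Gamma,\gamma',S,G$ and elements of $\A$.

\emph{Step 2: transfer to the double of the given triple.}
We claim that these identities hold on $\HH_\infty\oplus\HH_\infty$ for
\begin{equation}\label{target}
\gamma'=\gamma\oplus-\gamma,\qquad S=-i\Gamma(F\oplus-F),\qquad G=X_\lambda\oplus X_\lambda ,
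\end{equation}
with $\A$ acting diagonally. Here $S$ is a self-adjoint unitary anticommuting with $\Gamma$, the operator $G$ commutes with $\Gamma$ and $S$, and both $S$ and $G$ commute with $\gamma'$.

In Case I, $(\Pi S,\Pi(G-E))$ is a test pair for every window $\Pi$. As $\Pi\uparrow1$, the operators $\Pi S$ and $E+\Pi(G-E)$ are equicontinuous on the Fr\'echet space $\HH_\infty\oplus\HH_\infty$, and converge pointwise to $S$ and $G$. So polynomial identities pass to the limit.

In Case II, use the commutation relations of $\Gamma$ and $\gamma'$ to write one of the identities as
$$f_0+f_1\Gamma+f_2\gamma'+f_3\Gamma\gamma'=0,\qquad f_i\in\A*\C[S]*\C[G].$$
Apply it to the test pair $(h\oplus-h,\ y\oplus y)$. The four matrix entries show that each of $f_0\pm f_2$ and $f_1\pm f_3$ vanishes at $(h,y)$ or at $(-h,y)$. The algebraic free product embeds in $\cm$, so all $f_i$ are zero. (In the odd case $f_2$ and $f_3$ are absent.) The identity is therefore a consequence of the commutation relations, which (\ref{target}) satisfies. This proves the claim.

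\emph{Step 3: reading off the estimate.}
In $\U$ we have $Fa=aF+[F,a]$, while $F$ commutes with $X$ and anticommutes with $\gamma$ and $[F,a]$. Moving each $F$ to the right, we get a finite sum
$$\partial x=\sum_{i\geq0}(\omega_i+\omega'_iF).$$
Here $\omega_i$ and $\omega'_i$ are sums of products of $\gamma$, elements of $\A$, and exactly $i$ factors of the form $X$ or $[F,a]$. For (\ref{target}), the substitution (\ref{subst}) becomes
$$F\mapsto\sqrt{1-s^2}\,\Gamma+s(F\oplus-F),\qquad X\mapsto s(X_\lambda\oplus X_\lambda).$$
Consequently $[F,a]\mapsto s([F,a]\oplus-[F,a])$, and the images of $\omega_i$ and $\omega'_i$ are diagonal. With $\omega'_{-1}=0$, the upper left entry of the image of $\partial x$ is
$$\sum_is^i(\omega_i+\omega'_{i-1}F)(X_\lambda).$$
By (\ref{formal}) the terms with $i<j-1$ vanish, for every $\lambda$. So $\partial x(X_\lambda)=\tilde y(X_\lambda)$, where
$$\tilde y=\sum_{i\geq j-1}(\omega_i+\omega'_{i-1}F)\in I^{j-2}$$
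does not depend on $\lambda$. Now apply (\ref{Ij}).
\end{proof}

Our masses are integers, so we replace $M_{b,N}$ by a Dirichlet series. Choose a real even Schwartz function $\psi$ whose Fourier transform $\int\psi(t)e^{-it\xi}dt$ is supported in $(-\pi,\pi)$ and equals $1$ near $0$. Put
$$c_n(x)=\int_{1/2}^\infty\psi(\mu-n)\,\kappa_\mu(x)\,\frac{d\mu}\mu .$$

\begin{lemma}\label{discrete}
If $x\in\W$ has order at least $j$, then $c_n(x)=O(n^{p+1-j})$. Moreover $\sum_{n\geq2}n^{-w}c_n(b_{z,N})-M_{b,N}(z)$ extends to an entire function. It vanishes at $0$ if $b=\gamma a$.
\end{lemma}

\begin{proof}
The first statement follows from Proposition \ref{compare}. By Poisson summation, $\sum_{n\in\Z}\psi(\mu-n)(n-\mu)^l$ is $1$ for $l=0$ and $0$ for $l>0$. Expanding $n^{-w}$ about $\mu$, we see that $\sum_{n\geq2}\psi(\mu-n)n^{-w}-\mu^{-w}$ decays faster than any power of $\mu$. The difference in the statement is the integral of this function against $\kappa_\mu(b_{z,N})\,d\mu/\mu$. Finally $\kappa_\mu(\gamma a)=0$.
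\end{proof}

\subsection{Assembling the regulator}\label{assemble}
As $\A$ is countably generated, $\A$ and $\U$ have countable dimension. We make three choices, in the following order.

{\bf The test pairs.} In the real vector space of self-adjoint elements of $\W$, choose a complement to the elements of infinite order. Exhaust it by finite dimensional subspaces $V_1\subset V_2\subset\cdots$. Also enumerate the pairs $(a,k)$, with $a$ in a basis of $\A$ and $k\geq0$.

Fix $m$, and take a basis $(x_\alpha)$ of $V_m$ adapted to the filtration by order. So $x_\alpha$ has finite order $j_\alpha\geq1$, and each nontrivial combination of the $x_\alpha$ of order $j$ has order exactly $j$. For a test pair $T$, let $\ell_T(x_\alpha)$ be the coefficient of $s^{j_\alpha}$ in $t_s(x_\alpha)$. The functions $(T,r)\mapsto r^{j_\alpha}\ell_T(x_\alpha)$, $r>0$, are linearly independent, as one sees by separating the powers of $r$. Hence there are test pairs $T_i$ and numbers $r_i>0$, indexed by a set $J_m$ with $\dim V_m$ elements, such that
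\begin{equation}\label{matrix}
\big(r_i^{j_\alpha}\ell_{T_i}(x_\alpha)\big)_{\alpha,i}\quad\text{is invertible.}
\end{equation}
This persists if all the $r_i$, $i\in J_m$, are multiplied by a common factor. We may thus assume that $2r_i$ is admissible. We may also assume that the bound in Lemma \ref{block}, 1) is at most $1$ for $r\leq2r_i$ and for the first $m$ pairs $(a,k)$.

Let $J$ be the disjoint union of the $J_m$ and of one further index, for which $S=Y=0$ and $r=1$. We write $t^i$, $Z^i$, $\Pi_i$ and $\mathbf B_i$ for the objects attached to $T_i$.

{\bf The multiplicities.} Given countably many sequences $(C_i)_{i\in J}$ of positive numbers, a diagonal argument gives $\beta_i>0$ with $\sum_i\beta_iC_i<\infty$ for all of them. We apply this to the sequences $1$, $r_i^{-p}$ and $\tau(\tr\Pi_i)$, and to the constants in Lemma \ref{block}, 3). In Case II we also apply it to the Taylor coefficients and remainder bounds of $s\mapsto t^i_{r_is}(x)$ on $[0,\frac12]$. Here $b$ and $x$ run through countable spanning sets, $N$ through the positive integers, and the strips through a countable exhaustion of $\C$. Put
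$$d_i(n)=[\beta_in^Q]\ \text{ in Case I},\qquad d_i(n)=\beta_in^Q\ \text{ in Case II}.$$
Multiplicity $d$ means $d$ copies in Case I, and multiplication of the trace by $d$ in Case II.

{\bf The scales.} We shall use $r_{i,n}=r_i(1+\eta_{i,n})$ with $|\eta_{i,n}|\leq\frac12$.

\begin{lemma}\label{tune}
The $\eta_{i,n}$ can be chosen, finitely many being nonzero for each $n$, so that for every $x\in\W$ and every $N$,
\begin{equation}\label{match}
\sum_{i\in J}d_i(n)\Big(t^i_{r_{i,n}/n}(x)-t^i_{r_i/n}(x)\Big)=c_n(x)+O(n^{-N}).
\end{equation}
\end{lemma}

\begin{proof}
Fix $m$. For $\eta\in[-\frac12,\frac12]^{J_m}$ define the real vector
$$\Psi_n(\eta)_\alpha=n^{j_\alpha-Q}\sum_{i\in J_m}d_i(n)\Big(t^i_{r_i(1+\eta_i)/n}(x_\alpha)-t^i_{r_i/n}(x_\alpha)\Big).$$
Then $\Psi_n(0)=0$. As $n\to\infty$, the map $\Psi_n$ converges in $C^1$ to
$$\Psi(\eta)_\alpha=\sum_{i\in J_m}\beta_i\,r_i^{j_\alpha}\ell_{T_i}(x_\alpha)\big((1+\eta_i)^{j_\alpha}-1\big).$$
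The derivative of $\Psi$ at $0$ is invertible, by (\ref{matrix}) and because $j_\alpha\geq1$. By the inverse function theorem, the image of $\Psi_n$ contains a fixed ball about $0$ for all large $n$.

By Lemma \ref{discrete}, $n^{j_\alpha-Q}c_n(x_\alpha)=O(n^{p+1-Q})$, and this tends to $0$. So there is an $n_m$ such that $\Psi_n(\eta)_\alpha=n^{j_\alpha-Q}c_n(x_\alpha)$ has a solution for each $n\geq n_m$. We may take the $n_m$ strictly increasing. For $n_m\leq n<n_{m+1}$, let $(\eta_{i,n})_{i\in J_m}$ be such a solution. Set all other $\eta_{i,n}$ equal to $0$.

For $x\in V_m$ and $n\geq n_m$, equation (\ref{match}) now holds with no error term. If $x$ has infinite order, the left side is zero and $c_n(x)=O(n^{-N})$ by Lemma \ref{discrete}. These two kinds of element span $\W$.
\end{proof}

We can now define
$$\RR=\bigoplus_{n\geq2}\ \bigoplus_{i\in J}\ d_i(n)\cdot\Big(\mathbf B_i(n,r_{i,n})\oplus\mathbf B_i(n,r_i)^{op}\Big).$$
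In Case I this is a triple relative to $\cn\otimes\mathcal B(\ell^2)$.

\begin{lemma}\label{isreg}
The triple $\RR$ is a regulator. Its spectral dimension lies in $[Q+1,Q+1+p]$ in Case I, and equals $Q+1$ in Case II.
\end{lemma}

\begin{proof}
Fix one of the enumerated pairs $(a,k)$. The bound of Lemma \ref{block}, 1) is uniform in $n$, and is at most $1$ for all but finitely many $i$. So $\RR$ is $QC^\infty$. The upper bounds for the dimension follow from Lemma \ref{block}, 2) and the choice of the $\beta_i$. The index with $S=Y=0$ gives the lower bound.

Conjugate each block by $U_s^*$. The representation becomes $a\oplus a$, which extends to the closure of $\A$, and the phase becomes $\pm U_s^*\Gamma U_s$. Consider the path $u\mapsto\pm U_{us}^*\Gamma U_{us}$, $u\in[0,1]$. It starts at $\pm\Gamma$, which commutes with $\A$. Its first two derivatives are supported in $\Pi_i$ and have norm at most $C/n$, with $C$ absolute. For $\sigma>Q+1$ we have $\sum_{i,n}\beta_i\tau(\tr\Pi_i)n^{Q-\sigma}<\infty$. So the direct sum of these paths is $C^1$ in $\LL^\sigma$.
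\end{proof}

\subsection{Proofs of Theorems \ref{graded}, \ref{full} and \ref{local}}

\begin{proof}[Proof of Theorems \ref{graded} and \ref{full}]
Let $b\in\W\cap\U_\nu$ be skew or invariant, and let $N>Q+1$. For $\re z$ large, Lemma \ref{block} gives $\zeta_b^\RR=\Sigma_1+\Sigma_2$, where
$$\Sigma_1=\sum_{n\geq2}n^{-w}\sum_id_i(n)\big(Z^i_b(r_{i,n}/n,z)-Z^i_b(r_i/n,z)\big).$$
The term $\Sigma_2$ is zero if $b$ is skew. If $b$ is invariant, which occurs only in Case II, then
$$\Sigma_2=2\sum_{n\geq2}n^{Q-w}\sum_i\beta_iZ^i_b(r_i/n,z).$$

The word $b_{z,N}$ is a polynomial in $z$ with coefficients in $\W$. By Lemma \ref{block}, 3), the choice of the $\beta_i$, and Lemma \ref{tune}, the inner sum in $\Sigma_1$ equals $c_n(b_{z,N})+O(n^{Q-N})$. So Lemma \ref{discrete} shows that $\Sigma_1-M_{b,N}$ continues holomorphically to $\re w>Q+1-N$. Write
$$\zeta_b^{\D\oplus\RR}=(\zeta_b^\D+M_{b,N})+(\Sigma_1-M_{b,N})+\Sigma_2 .$$
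Since $N$ is arbitrary, 1) follows from Proposition \ref{counterterm}.

Now let $b=\gamma a$ in the even case. Since $U_s$ commutes with $\gamma'$ and $U_s-1$ is trace class, $Z^i_b(s,0)=t^i_s(\gamma a)=0$. Also $c_n(b_{0,N})=0$. So the series defining $\Sigma_1-\sum_nn^{-w}c_n(b_{z,N})$ vanishes term by term at $z=0$. By Lemma \ref{discrete}, $\Sigma_1-M_{b,N}$ vanishes there too. Thus 2) also follows from Proposition \ref{counterterm}.

It remains to treat $\Sigma_2$ in Case II. By the choice of the $\beta_i$,
$$\sum_i\beta_iZ^i_b(r_i/n,z)=\sum_{l<N}p_l(z)n^{-l}+O(n^{-N})$$
for some polynomials $p_l$. Up to a function holomorphic for $\re w>Q+1-N$, we therefore have $\Sigma_2=2\sum_{l<N}p_l(z)\,\zeta(w-Q+l)$, where $\zeta$ is the Riemann zeta function. Its poles are simple and lie at integers.

All estimates were polynomial in $z$ on vertical strips, which gives the growth statement. The dimensions are given by Lemma \ref{isreg}. Isolated spectral dimension follows from 1), 2) and Theorem \ref{LIF}.
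\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Suppose first that $\A$ is countably generated. Apply Theorem \ref{LIF} to the triple $\D\oplus\RR$ of Theorem \ref{graded}, whose Chern character is that of $\D$. We obtain the stated formula, except that $m+|k|$ runs up to the spectral dimension of $\D\oplus\RR$.

We show that the extra terms vanish. Let $b=b_{m,k}$ with $j=m+|k|>q+1$, so that $j>p+1$. Since $b_{z,N}\in I^j$, estimates (\ref{Ij}) and (\ref{count}) show that $\int\lambda^{-w}k_\lambda(b_{z,N})\,d\lambda$ converges absolutely for $\re w>p+1-j$. As $e(z)$ also converges there for large $N$, so does the integral in (\ref{eulerid}). The function $\zeta_b^\D$ is holomorphic in this half plane, because $b\in OP^{\nu-j}$. So (\ref{eulerid}) remains valid at $w=0$. Hence $\Phi_b(\mu)\to0$, and $\Pf\Phi_b=0$.

The formula for $\phi$ does not depend on the subalgebra considered. Each instance of the cocycle identity, and each index pairing, involves only finitely many elements of $\A$. This gives the statement for general $\A$.
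\end{proof}

\subsection{Removing the invertibility hypothesis}\label{noninv}
Let $(\A,\HH,\D)$ be any $QC^\infty$ finitely summable spectral triple. Its double
$$\D_1=\begin{pmatrix}\D&1\\1&-\D\end{pmatrix},\qquad a\mapsto\begin{pmatrix}a&0\\0&0\end{pmatrix},$$
is a $QC^\infty$ triple over the unitisation $\A^+$. It has the same spectral dimension, and $|\D_1|\geq1$. Its restriction to $\A$ has the $K$-homology class of $\D$, and is used to define the Chern character of $\D$ \cite[Section 3]{CPRS4}. The closure of $\A^+$ is $\overline\A\oplus\C$, which has a faithful tracial state if $\overline\A$ does. So Theorems \ref{graded}, \ref{full} and \ref{local} apply to $\D_1$, and we restrict the results to $\A$.

\section{Some corollaries and two counterexamples}

In the first corollary $\A$ may act nonunitally, as it does in the double.

\begin{cor}
Every $QC^\infty$ finitely summable spectral triple over a countably generated algebra $\A$ has the same $K$-homology class and Chern character as one with isolated spectral dimension. If the first is of type I, so is the second. If $\overline\A$ has a faithful tracial state, the class also contains a semifinite triple with simple dimension spectrum.
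\end{cor}

The trace exists when $\overline\A$ is commutative, a noncommutative torus, or a reduced group $C^*$-algebra. It also exists when $\overline\A$ is simple and $\cn=\mathcal B(\HH)$, since finite summability then yields a tracial state \cite{Co2}.

Next we justify calling Theorem \ref{local} a local formula.

\begin{cor}\label{locality}
For $m\geq1$, the number $\phi_m(a_0,\dots,a_m)$ is unchanged if the $a_j$ are altered by smoothing operators. It is also unchanged if $\D$ is altered on a spectral subspace for a bounded interval, keeping $\dd\geq1$ and the grading.
\end{cor}

\begin{proof}
For large $\mu$ the operator $\theta_\mu$ is unchanged. Both entries of each commutator in (\ref{flux}) change by smoothing operators. So $\Phi_b(\mu)$ changes by $\tau(T\theta_\mu)$, where $T$ is a sum of commutators each having a smoothing entry. This tends to $\tau(T)=0$.
\end{proof}

As in \cite{CM}, the component $\phi_0$ is not local. When $\D$ already has isolated spectral dimension, $\phi$ is cohomologous to its residue cocycle, but we do not claim that they are equal.

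The conclusion of Theorem \ref{full} fails for general algebras. Let $\D e_n=(2n+1)e_n$ on $\ell^2(\Z)$. Let $\A$ be generated by the shift $u$, the projection $p_0$ onto $e_0$, and the operator $ae_n=f(n)e_n$, where $f(n)=1/\log(|n|+3)$. This triple is $QC^\infty$ and one dimensional.

\begin{prop}\label{needtrace}
Consider any $QC^\infty$ finitely summable semifinite triple over this $\A$, with $\dd\geq1$, in which $\overline\A$ acts faithfully. The functions $\zeta_j(z)=\tau(a^j\dd^{-z})$, $j\geq1$, cannot all be meromorphic on $\C$ with poles in one discrete set.
\end{prop}

\begin{proof}
Suppose that they are, and put $p_n=u^np_0u^{-n}$. The abscissa of convergence $\alpha_j$ of $\zeta_j$ is nonincreasing in $j$. It is nonnegative, because $\tau(a^j)\geq\sum_nf(n)^j\tau(p_0)=\infty$. By Landau's theorem on Laplace transforms of positive measures, $\alpha_j$ is a singularity, hence a pole. So $\alpha_j$ equals a constant $\alpha$ for all large $j$. Fix such a $j$, and let $z\downarrow\alpha$.

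The operator $u^{-n}\dd^{-z}u^n-\dd^{-z}$ lies in $OP^{-z-1}$, so it lies between $\pm C_n\dd^{-z-1}$. Since $p_0\leq Ca^j$, the difference $\tau(p_n\dd^{-z})-\tau(p_0\dd^{-z})$ stays bounded. For every $l$ we get
$$\zeta_j(z)\geq\sum_{|n|\leq l}f(n)^j\,\tau(p_0\dd^{-z})-C_l .$$
As $\sum f(n)^j=\infty$, it follows that $\tau(p_n\dd^{-z})=o(\zeta_j(z))$ for each $n$. Now $a^{j+1}\leq f(l)a^j+\sum_{|n|<l}p_n$ and $f(l)\to0$, so $\zeta_{j+1}=o(\zeta_j)$. The order of the pole at $\alpha$ thus drops with each increase of $j$, which is absurd.
\end{proof}

Finally, one cannot ask for a local cocycle which is continuous in the $\delta$-topology. This is the topology given by the seminorms $\|\delta^k(a)\|$ and $\|\delta^k(da)\|$.

\begin{prop}\label{nocont}
There is an odd two dimensional $QC^\infty$ spectral triple, over a countably generated algebra, with the following property. No $(b,B)$ cocycle which computes its index pairing, and which vanishes whenever an argument is smoothing, is continuous in the $\delta$-topology.
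\end{prop}

\begin{proof}
Let $\HH$ have orthonormal basis $e_{n,j}$, where $j\geq1$, $n\in\Z$ and $|n|\geq j$. Put $\D e_{n,j}=ne_{n,j}$. Define a unitary $v_l$ as follows. It fixes $e_{n,j}$ for $j>l$. For $j\leq l$ it sends $e_{n,j}$ to $e_{n+1,j}$, except that $e_{-j,j}$ goes to $e_{j,j}$. Let $\A$ be the $*$-algebra generated by the $v_l$ and the finite matrices.

The compression of $v_l$ to the positive spectral subspace has index $-l$. Deleting the $l$ exceptional matrix entries gives $v'_l\in\A$, with $v_l-v'_l$ smoothing. The operators $v'_l$ change $n$ by at most one, so they and their adjoints form a bounded set in the $\delta$-topology. The pairing of a cocycle with $v_l$ is a fixed finite combination of the numbers $\phi_m(v_l^*,v_l,\dots,v_l^*,v_l)$. Under the vanishing hypothesis we may replace $v_l$ by $v_l'$ in each of them. For a continuous cocycle the pairing would then be bounded in $l$.
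\end{proof}

\end{document}
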